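\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\SAlg}{\mathsf{SAlg}_K}
\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\title[Algebraic supergroups and the odd line]
{Solvability of algebraic supergroups\\ via the odd affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Masuoka and Zubkov: over any field of
characteristic $\ne 2$, an algebraic supergroup $\G$ with $\G_{ev}$
trigonalizable has a normal chain which starts from a trigonalizable algebraic
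group and has factors $\mathsf{G}_a^-$, $\mathsf{G}_m$ or $\mu_m$; in
particular, $\G$ is solvable. The proof lets $\G$ act on the odd affine line,
every transformation of which is affine. It uses neither Harish-Chandra pairs,
nor the Lie bracket, nor any structure theorem for Hopf superalgebras. The same
lemmas yield the nilpotency criteria of those authors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $K$ is a field with $\operatorname{char} K\ne 2$. The purpose of
this paper is to prove the solvability theorem of Masuoka and Zubkov \cite{MZ},
at full strength, directly from the definitions. As a by-product we obtain
their other main theorem, on nilpotency. An \emph{algebraic group} is an affine
group scheme of finite type over $K$, not necessarily smooth or connected; our
references for these are \cite{DG, W}.

\subsection{Basic definitions}\label{subsec:intro1}
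Let $\SAlg$ be the category of super-commutative superalgebras
$R=R_0\oplus R_1$ over $K$. An \emph{algebraic supergroup} $\G$ is a group
functor on $\SAlg$ represented by a finitely generated Hopf superalgebra
$K[\G]$. The functor $\G_{ev}: R\mapsto \G(R_0)$ is a closed super-subgroup of
$\G$, and is an algebraic group. We write $\mathsf{G}_m$ for the multiplicative
group, $\mu_m$ for its subgroup of $m$-th roots of unity, and $\mathsf{G}_a^-$
for the supergroup $R\mapsto (R_1,+)$. Quotients are sheaf quotients for the
faithfully flat topology.

An algebraic group is \emph{trigonalizable} if its simple modules all have
dimension one, or equivalently, if it embeds into a group of triangular
matrices. Such a group is solvable, and its closed subgroups are
trigonalizable. Following \cite{MZ}, we call $\G$ \emph{even-trigonalizable}
when $\G_{ev}$ is trigonalizable.

\subsection{The solvability theorem}\label{subsec:intro2}
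The result in question, \cite[Theorem 6.2]{MZ}, is proved below as Theorem
\ref{thm:chain}. It says that one can descend from an even-trigonalizable
supergroup $\G$ to a trigonalizable algebraic group along a normal chain with
factors $\mathsf{G}_a^-$, $\mathsf{G}_m$ and $\mu_m$. Hence $\G$ is solvable.

The idea of our proof is the following. A $\G_{ev}$-stable flag in
$\Lie(\G)_1\ne 0$ gives a subgroup of $\G(R)$ whose cosets are parameterized by
a single odd element $\tau\in R_1$. Thus $\G$ acts on the \emph{odd affine
line} $R\mapsto R_1$. As $\tau^2=0$, this action has to be of the form
\[ \tau\cdot\gamma=\tau\, g(\gamma)+z(\gamma). \]
Then $g$ is a character of $\G$, and $z$ maps $\Ker g$ onto $\mathsf{G}_a^-$.
This gives the top two steps of the chain, and induction gives the rest. The
proof occupies Sections \ref{sec:generators} and \ref{sec:solvability}, and
quotes no theorem on supergroups.

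\subsection{The nilpotency criteria}\label{subsec:intro3}
In Section \ref{sec:nilpotency} we apply the same lemmas to prove
\cite[Theorem 7.4]{MZ}, which characterizes the connected nilpotent
supergroups; see Theorem \ref{thm:nilpotency}. There we take for granted the
existence of centers and quotients, which the statement presupposes, and the
classical theorem for ordinary algebraic groups, which \cite{MZ} also uses.

\subsection{Earlier work}\label{subsec:intro4}
In characteristic zero, solvability was reduced to the even part by Kac
\cite{Kac} for Lie superalgebras, and by Zubkov and Ulyashev \cite{ZU} for
connected supergroups. In the present generality the only earlier proof known
to us is that of \cite{MZ}, on which recent work such as \cite{BZ} relies. It
rests on Masuoka's equivalence between algebraic supergroups and Harish-Chandra
pairs \cite[Theorem 29]{M2}, and thereby on his tensor product decomposition
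\cite[Theorem 4.5]{M1}. It further needs the description of normal
super-subgroups and quotients by such pairs \cite[Proposition 34]{M2}, a
computation with the Jacobi identity, and the determination of the supergroups
with $\dim\Lie(\G)_1=1$. We use none of these. What we keep from \cite{MZ} is
the plan of an induction on $\dim\Lie(\G)_1$ by means of a morphism to
$\mathsf{G}_m\ltimes\mathsf{G}_a^-$.

The points $1+\tau v$ used below, their relations, and the factorization of
$\G(R)$ which they provide are known. Gavarini \cite{G} made them the basis of
his approach to Harish-Chandra pairs, which was simplified by Masuoka and
Shibata \cite{MS} and extended in \cite{MZ2}. These papers construct a
supergroup from an abstract pair. We only need to compute inside a given
supergroup, where short direct proofs are available, and we include them.
Acting on the cosets of a large subgroup is of course a classical device, and
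subalgebras of codimension $0|1$ are familiar from the theory of solvable Lie
superalgebras; see \cite{S}. The new point is that this action produces the
required morphism, so that no normality has to be checked and no supergroup has
to be constructed or classified.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{}\label{subsec:convolution}
Fix an algebraic supergroup $\G$, and set $A=K[\G]$ and $G=\G_{ev}$. Let
$\varepsilon$ be the counit of $A$, and write
$\Delta(a)=a_{(1)}\otimes a_{(2)}$. For $R\in\SAlg$, we denote by
$R[\theta]=R\oplus\theta R$ the superalgebra obtained by adjoining an odd
variable $\theta$. Note that an ideal of $R$ generated by finitely many odd
elements is nilpotent.

The parity-preserving linear maps $A\to R$ form an $R_0$-algebra $E(R)$, with
product $(ff')(a)=f(a_{(1)})f'(a_{(2)})$ and identity $1=\varepsilon$. The
algebra maps among them form the group $\G(R)$. Let $E_0(R)$ (resp., $E_1(R)$)
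consist of the maps which vanish on $A_1$ (resp., on $A_0$). Since $\Delta$
preserves parity, $E(R)=E_0(R)\oplus E_1(R)$ is a $\mathbb{Z}_2$-grading of the
algebra $E(R)$. We have
\begin{equation}\label{eq:even_points}
G(R)=\G(R)\cap E_0(R).
\end{equation}

\subsection{}\label{subsec:V}
The space $V=\Lie(\G)_1$ consists of the linear forms $v$ on $A$ which vanish
on $A_0$ and satisfy
\begin{equation}\label{eq:Leibniz}
v(ab)=v(a)\varepsilon(b)+\varepsilon(a)v(b),\quad a,b\in A.
\end{equation}
It is dual to the odd component of the finite-dimensional space
$\Ker\varepsilon/(\Ker\varepsilon)^2$. Choose a basis $v_1,\dots,v_n$ of $V$,
and elements $a_1,\dots,a_n\in A_1$ with $v_i(a_j)=\delta_{ij}$.

We view $u\in V\otimes R_0$ as a map $A\to R_0$. The adjoint action
\[ u^h(a)=h^{-1}(a_{(1)})\,u(a_{(2)})\,h(a_{(3)}),\quad h\in G(R), \]
makes $V$ a right $G$-module; let $\rho$ denote this representation. For
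$\tau\in R_1$, let $\tau u\in E_1(R)$ be the map $a\mapsto\tau\,u(a)$. Any
$d\in E_1(R)$ which satisfies \eqref{eq:Leibniz} kills $A_0$ and
$(\Ker\varepsilon)^2$, so that
\begin{equation}\label{eq:expansion}
d=d(a_1)v_1+\dots+d(a_n)v_n.
\end{equation}

\section{Generators of the groups $\G(R)$}\label{sec:generators}

Let $\tau\in R_1$, $u,u'\in V\otimes R_0$ and $h\in G(R)$. Since $\tau^2=0$,
the map $1+\tau u$ is an algebra map by \eqref{eq:Leibniz}, and in $\G(R)$ we
have
\begin{equation}\label{eq:linear}
(1+\tau u)(1+\tau u')=1+\tau(u+u'),\qquad h^{-1}(1+\tau u)h=1+\tau u^h.
\end{equation}
Define
\[ e_i(\tau)=1+\tau v_i\in\G(R),\quad 1\le i\le n. \]
The inverse of $e_i(\tau)$ is $e_i(-\tau)$.

\begin{lemma}\label{lem:relations}
For $\tau,\sigma\in R_1$ we have
\[ e_i(\tau)e_j(\sigma)\in G(R)\,e_j(\sigma)e_i(\tau),\qquad
e_i(\tau)e_i(\sigma)\in G(R)\,e_i(\tau+\sigma). \]
\end{lemma}
\begin{proof}
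Put $x=\tau v_i$ and $y=\sigma v_j$. A monomial in $x,y$ with a repeated letter
is zero, because $\tau^2=\sigma^2=0$. Hence
\[ (1+x)(1+y)=(1+xy-yx)(1+y)(1+x)=(1+xy)(1+x+y). \]
It follows that $1+xy-yx\in\G(R)$, and that $1+xy\in\G(R)$ when $i=j$. These
elements lie in $E_0(R)$, since $x,y\in E_1(R)$. Now apply
\eqref{eq:even_points}.
\end{proof}

\begin{lemma}\label{lem:generation}
The group $\G(R)$ is generated by $G(R)$ and the elements $e_i(\tau)$, where
$1\le i\le n$ and $\tau\in R_1$.
\end{lemma}
\begin{proof}
For $\gamma\in\G(R)$, let $J(\gamma)$ be the ideal of $R$ generated by
$\gamma(A_1)$. It is nilpotent, since $A$ is finitely generated, and it is zero
exactly when $\gamma\in G(R)$. So it is enough to find a product
$e=e_1(\tau_1)\cdots e_n(\tau_n)$ with $J(\gamma e^{-1})\subset J(\gamma)^2$,
and to iterate. Put $J=J(\gamma)$. As odd elements lift from $R/J^2$ to $R$, we
may assume $J^2=0$.

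Write $\gamma=\gamma_0+\gamma_1$ with $\gamma_i\in E_i(R)$. Since
$\gamma(A_1A_1)=0$, the map $\gamma_0$ is an algebra map, that is,
$\gamma_0\in G(R)$. Then $\gamma_0^{-1}\gamma=1+d$, where
$d=\gamma_0^{-1}\gamma_1$ lies in $E_1(R)$ and takes values in $J$. As $1+d$ is
an algebra map and $J^2=0$, the map $d$ satisfies \eqref{eq:Leibniz}. By
\eqref{eq:expansion}, $d=\sum_i\tau_iv_i$ with $\tau_i=d(a_i)\in J$. All the
products $\tau_i\tau_j$ vanish, and so
$\gamma=\gamma_0\,e_1(\tau_1)\cdots e_n(\tau_n)$.
\end{proof}

\section{Solvability of even-trigonalizable supergroups}\label{sec:solvability}

For the next two lemmas we assume that the basis of $V$ satisfies
\begin{itemize}
\item[(T)] $Kv_1+\dots+Kv_i$ is a $G$-submodule of $V$ for every $i$.
\end{itemize}
Let $\chi_i$ be the character by which $G$ acts on the $i$-th factor of this
flag. Let $P_i(R)$ be the subgroup of $\G(R)$ generated by $G(R)$ and all
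$e_j(\tau)$ with $j\le i$. Thus $P_0=G$, and $P_n=\G$ by Lemma
\ref{lem:generation}. The $P_i$ are subgroup functors of $\G$; we never need to
know that they are representable.

\begin{lemma}\label{lem:cosets}
Fix $i$ with $1\le i\le n$, and put $[\tau]=P_{i-1}(R)\,e_i(\tau)$. Then
$\tau\mapsto[\tau]$ is a bijection from $R_1$ onto the set
$P_{i-1}(R)\backslash P_i(R)$ of right cosets. For $h\in G(R)$, $\sigma\in R_1$
and $j<i$ we have
\begin{equation}\label{eq:action}
[\tau]\,h=[\tau\chi_i(h)],\qquad [\tau]\,e_j(\sigma)=[\tau],\qquad
[\tau]\,e_i(\sigma)=[\tau+\sigma].
\end{equation}
\end{lemma}
\begin{proof}
By (T), $v_i^h=c_1v_1+\dots+c_iv_i$ with $c_k\in R_0$ and $c_i=\chi_i(h)$. So
\eqref{eq:linear} gives $e_i(\tau)h=h\,e_1(\tau c_1)\cdots e_i(\tau c_i)$, which
proves the first formula of \eqref{eq:action}. The other two follow from Lemma
\ref{lem:relations}.

By \eqref{eq:action}, the set of the cosets $[\tau]$ is stable under the
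generators of $P_i(R)$ and their inverses. Hence it contains every coset. This
holds for each $i$, so by induction every element of $P_{i-1}(R)$ can be
written as $h\,e_1(\tau_1)\cdots e_{i-1}(\tau_{i-1})$ with $h\in G(R)$.

Suppose $[\tau]=[\sigma]$, and put $\tau_i=\tau-\sigma$. Then $[\tau_i]=[0]$ by
\eqref{eq:action}, that is, $e_i(\tau_i)^{-1}\in P_{i-1}(R)$. Writing this
element in the form just obtained, we get
\[ e_1(\tau_1)\cdots e_i(\tau_i)=h^{-1}\in G(R). \]
Let $J$ be the ideal $(\tau_1,\dots,\tau_i)$, and evaluate both sides at $a_k$,
where $k\le i$. The left side gives $\tau_k$ modulo $J^2$, and the right side
gives $0$. Thus $J=J^2$. Since $J$ is nilpotent, $J=0$ and $\tau=\sigma$.
\end{proof}

We regard each $a\in A$ as a function on $\G$, writing $a(\gamma)$ for
$\gamma(a)$.

\begin{lemma}\label{lem:affine}
Suppose $n>0$. There exist $g\in A_0$ and $z\in A_1$ such that
\begin{equation}\label{eq:cocycle}
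g(\gamma\gamma')=g(\gamma)g(\gamma'),\qquad
z(\gamma\gamma')=z(\gamma)g(\gamma')+z(\gamma')
\end{equation}
for all $\gamma,\gamma'\in\G(R)$, and
\begin{equation}\label{eq:values}
g|_G=\chi_n,\qquad g(e_j(\sigma))=1\ \ (1\le j\le n),\qquad
z(e_n(\sigma))=\sigma.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cosets} for $i=n$, the rule $[\tau]\gamma=[\tau\cdot\gamma]$
defines a right action of $\G(R)$ on $R_1$, which is natural in $R$. Take
$R=A[\theta]$, and let $\iota\in\G(A[\theta])$ be the inclusion of $A$. The odd
element $\theta\cdot\iota$ of $A[\theta]$ equals $\theta g+z$ for some
$g\in A_0$ and $z\in A_1$. Any pair $(\tau,\gamma)\in R_1\times\G(R)$ is the
image of $(\theta,\iota)$ under a morphism $A[\theta]\to R$. Therefore
\[ \tau\cdot\gamma=\tau\,g(\gamma)+z(\gamma). \]
To obtain \eqref{eq:cocycle}, compare coefficients in the equation
$\theta\cdot(\gamma\gamma')=(\theta\cdot\gamma)\cdot\gamma'$ in $R[\theta]$. In
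the same way \eqref{eq:action}, with $\tau=\theta$, gives \eqref{eq:values}.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.2]{MZ}}]\label{thm:chain}
Let $\G$ be an algebraic supergroup such that $\G_{ev}$ is trigonalizable. Then
there are closed super-subgroups
\[ \G_0\lhd\G_1\lhd\dots\lhd\G_t=\G,\quad t\ge 0, \]
each normal in the next, where $\G_0$ is a trigonalizable algebraic group and
every $\G_i/\G_{i-1}$ is isomorphic to $\mathsf{G}_a^-$, to $\mathsf{G}_m$, or
to $\mu_m$ for some $m>1$.
\end{theorem}
\begin{proof}
We use induction on $n=\dim V$. If $n=0$, then $\G=G$ by Lemma
\ref{lem:generation}, and we take $t=0$. Let $n>0$. Since $G$ is
trigonalizable, $V$ has a basis satisfying (T). Take $g$ and $z$ from Lemma
\ref{lem:affine}.

The function $g$ is a morphism $\G\to\mathsf{G}_m$ of supergroups; let
$\mathbb{N}$ be its kernel. By \eqref{eq:values} and Lemma
\ref{lem:generation}, $\G(R)/\mathbb{N}(R)\simeq\chi_n(G(R))$. Hence
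$\G/\mathbb{N}$ is the image of the character $\chi_n$ of the ordinary
algebraic group $G$; see \cite[Chapter 15]{W}. This image is a closed subgroup
of $\mathsf{G}_m$, so it is $\mathsf{G}_m$, or $\mu_m$ with $m>1$, or trivial.

By \eqref{eq:cocycle}, $z$ restricts to a morphism
$\mathbb{N}\to\mathsf{G}_a^-$ of supergroups; let $\mathbb{H}$ be its kernel.
By \eqref{eq:values}, the point $e_n(\sigma)$ lies in $\mathbb{N}(R)$ and is
sent to $\sigma$. Hence $\mathbb{N}(R)/\mathbb{H}(R)\simeq R_1$ for every $R$,
and $\mathbb{N}/\mathbb{H}\simeq\mathsf{G}_a^-$.

Finally, $z$ vanishes on $\mathbb{H}$, whereas $v_n(z)=1$ by \eqref{eq:values}.
So $\Lie(\mathbb{H})_1$ is a proper subspace of $V$. The closed subgroup
$\mathbb{H}_{ev}$ of $G$ is trigonalizable. By induction $\mathbb{H}$ has a
chain of the required kind. We continue it by
$\mathbb{H}\lhd\mathbb{N}\lhd\G$, omitting the last step if $\mathbb{N}=\G$.
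\end{proof}

Let $\mathcal{D}\G$ be the smallest closed super-subgroup of $\G$ containing
all commutators. It is constructed as in \cite[Section 10.1]{W}, and its
formation commutes with field extension. The supergroup $\G$ is called
\emph{solvable} when some iterate $\mathcal{D}^r\G$ is trivial.

\begin{corollary}[{\cite[Corollary 6.3]{MZ}}]\label{cor:solvable}
If $\G_{ev}$ is trigonalizable, then $\G$ is solvable.
\end{corollary}
\begin{proof}
The factors of the chain are abelian. So $\mathcal{D}^t\G$ is contained in the
solvable group $\G_0$.
\end{proof}

\begin{corollary}[{\cite[Corollary 6.4]{MZ}}]\label{cor:smooth}
Suppose that $\G_{ev}$ is connected and smooth, as is the case when $\G$ is so.
Then $\G$ is solvable if and only if $\G_{ev}$ is solvable.
\end{corollary}
\begin{proof}
``Only if'' is clear. For ``if'' we may take $K$ algebraically closed. Then
$\G_{ev}$ is trigonalizable by the Lie--Kolchin Theorem
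\cite[Theorem 10.2]{W}, and Corollary \ref{cor:solvable} applies.
\end{proof}

\begin{example}\label{ex:GL11}
Let $\G=\mathsf{GL}(1|1)$, with points
$\gamma=\left(\begin{smallmatrix}a&\beta\\ \delta&d\end{smallmatrix}\right)$,
and let $v_1$ and $v_2$ be the lower and the upper odd matrix units. Then $P_1$
is given by $\beta=0$, and the coset $[\tau]$ corresponds to the line spanned
by the row vector $(1,\tau)$. Therefore
\[ \tau\cdot\gamma=\frac{\beta+\tau d}{a+\tau\delta}
=\tau\,\frac{d-\delta a^{-1}\beta}{a}+\frac{\beta}{a}. \]
Here $g$ is the inverse of the Berezinian, and $\mathbb{N}=\mathsf{SL}(1|1)$.
\end{example}

\begin{rem}\label{rem:char2}
We have never divided by $2$. So Theorem \ref{thm:chain} also holds in
characteristic $2$, provided that super-commutativity includes the condition
$\tau^2=0$ for odd $\tau$, as it does in \cite{G, MS}.
\end{rem}

\section{Nilpotency of connected supergroups}\label{sec:nilpotency}

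\subsection{}\label{subsec:nilpotent_definitions}
We first recall the notions which enter the statement. The quotient of $\G$ by
a closed normal super-subgroup is again an algebraic supergroup \cite{M1, Z}.
The \emph{center} $\cZ(\G)$ consists of the points of $\G(R)$ which become
central in $\G(S)$ under every morphism $R\to S$; it is a closed super-subgroup
\cite[Section 1]{GZ}. Put $\cZ^0=1$ and $\cZ^r/\cZ^{r-1}=\cZ(\G/\cZ^{r-1})$.
The supergroup $\G$ is \emph{nilpotent} if some $\cZ^r$ equals $\G$.

Points of $\G/\cZ^{r-1}$ lift to $\G$ after a faithfully flat extension. So
$\gamma\in\G(R)$ lies in $\cZ^r(R)$ exactly when, for every $R\to S$, its
commutators with all points of $\G(S)$ lie in $\cZ^{r-1}(S)$. By induction on
$r$ we obtain:
\begin{itemize}
\item[(N)] $\cZ^r=\G$ if and only if every group $\G(R)$ is nilpotent of class
$\le r$.
\end{itemize}

The supergroup $\G$ is \emph{connected} if $\G_{ev}$ is, and \emph{unipotent}
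if it acts trivially on every simple supermodule. For an abelian algebraic
supergroup $\mathbb{H}$, let $\mathbb{H}_m$ be the largest subgroup of
multiplicative type in $\mathbb{H}_{ev}$. The quotient
$\mathbb{H}_{ev}/\mathbb{H}_m$ is unipotent \cite[IV, \S3, 1.1]{DG}. By
Proposition \ref{prop:unipotent} below so is $\mathbb{H}/\mathbb{H}_m$; thus
our notation agrees with that of \cite{MZ}.

\subsection{}\label{subsec:two_propositions}
The first of the next two propositions is \cite[Proposition 7.1]{MZ}. The
second, for $F=1$, is the known criterion for unipotency; see
\cite[Theorem 41]{M2} and \cite{ZU}. Both follow quickly from our lemmas.

\begin{prop}\label{prop:center}
We have $\cZ(\G)_{ev}=\cZ(G)\cap\Ker\rho$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:generation}, a point $h\in G(R)$ belongs to $\cZ(\G)$ if and
only if, for every $R\to S$, it commutes with $G(S)$ and with all $e_i(\tau)$,
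$\tau\in S_1$. By \eqref{eq:linear} the latter condition reads
$\tau v_i^h=\tau v_i$. As we may take $S=R[\theta]$ and $\tau=\theta$, it is
equivalent to $\rho(h)=1$.
\end{proof}

\begin{prop}\label{prop:unipotent}
Let $F$ be a closed subgroup of $G$ which is central in $\G$. If $G/F$ is
unipotent, then so is $\G/F$.
\end{prop}
\begin{proof}
By Proposition \ref{prop:center}, $V$ is a $G/F$-module. So it has a basis
satisfying (T) with all $\chi_i=1$. By \eqref{eq:action}, each
$\gamma\in P_i(R)$ then acts on the cosets by a translation: there is
$s\in R_1$ such that $[\theta]\gamma=[\theta+s]$ over $R[\theta]$.

Let $M\ne 0$ be a right $\G/F$-supermodule, so that $\G(R)$ acts $R$-linearly
on $R\otimes M$. We show by induction on $i$ that some homogeneous $w\ne 0$ in
$M$ is fixed by $P_i(R)$ for all $R$; the case $i=n$ proves the proposition.
For $i=0$ this holds because $G/F$ is unipotent.

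Suppose that $w$ is fixed by $P_{i-1}$. Over $K[\theta]$ we have
$w\,e_i(\theta)=w+\theta w'$ with $w'\in M$ homogeneous, and so
$w\,e_i(\tau)=w+\tau w'$ for all $\tau$. If $w'=0$, then $w$ is fixed by $P_i$.
Otherwise, for $\gamma$ and $s$ as above,
\[ (w+\theta w')\gamma=w\,e_i(\theta)\gamma=w\,e_i(\theta+s)
=w+(\theta+s)w'. \]
The coefficients of $\theta$ give $w'\gamma=w'$, so that $w'$ is fixed by
$P_i$.
\end{proof}

\subsection{}\label{subsec:nilpotency_theorem}
We will use the following classical theorem \cite[IV, \S4, 1.10]{DG}: if an
algebraic group $G$ is connected and nilpotent, then $G/\cZ(G)_m$ is unipotent.

\begin{theorem}[{\cite[Theorem 7.4]{MZ}}]\label{thm:nilpotency}
For an algebraic supergroup $\G$, each of the following conditions implies the
next. When $\G$ is connected, all four are equivalent.
\begin{itemize}
\item[(a)] $\G/\cZ(\G)_m$ is unipotent.
\item[(b)] There is a central extension $1\to F\to\G\to\mathbb{U}\to 1$ with
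$F$ an algebraic group of multiplicative type and $\mathbb{U}$ unipotent.
\item[(c)] $\G$ is nilpotent.
\item[(d)] $G=\G_{ev}$ is nilpotent, and $\cZ(G)_m\subset\Ker\rho$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b). Take $F=\cZ(\G)_m$.

(b) $\Rightarrow$ (c). A finite-dimensional super-subcomodule of
$K[\mathbb{U}]$ which generates this algebra is a faithful
$\mathbb{U}$-supermodule. Its composition factors are trivial. So the groups
$\mathbb{U}(R)$ consist of unitriangular matrices of a fixed size, and are
nilpotent of bounded class. Since $F(R)$ is central and $\G(R)/F(R)$ embeds
into $\mathbb{U}(R)$, the same is true of the groups $\G(R)$. Apply (N).

(c) $\Rightarrow$ (d). By (N) there is $r\ge 1$ such that every $\G(R)$ has
class $\le r$. In particular $G$ is nilpotent. Let $R$ be purely even,
$h\in G(R)$ and $u\in V\otimes R$. By \eqref{eq:linear}, in $\G(R[\theta])$ we
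have
\[ (1+\theta u)^{-1}h^{-1}(1+\theta u)h=1+\theta(u^h-u). \]
Taking $r$ successive commutators, we find
\[ (\rho(h_1)-1)\cdots(\rho(h_r)-1)=0,\quad h_1,\dots,h_r\in G(R). \]
Over the algebraic closure $\overline{K}$, the group $F=\cZ(G)_m$ is
diagonalizable. Let $\chi\in\overline{K}[F]$ be one of its weights on
$V\otimes\overline{K}$. Take $R=\overline{K}[F]^{\otimes r}$, the tensor power
over $\overline{K}$, and let $h_j\in F(R)$ be given by the $j$-th tensor
factor. We get $(\chi-1)^{\otimes r}=0$, whence $\chi=1$. Thus
$F\subset\Ker\rho$.

(d) $\Rightarrow$ (a), for $\G$ connected. Put $F=\cZ(G)_m$. By Proposition
\ref{prop:center} we have $F\subset\cZ(\G)_{ev}\subset\cZ(G)$, and so
$F=\cZ(\G)_m$. The group $G/F$ is unipotent by the classical theorem, and
Proposition \ref{prop:unipotent} gives (a).
\end{proof}

\end{document}
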